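\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cM}{{\cal M}}
\newcommand{\cY}{{\cal Y}}
\newcommand{\cR}{{\cal R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{{\rm i}}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ord}{ord}

\title{Superintegrability of the Tremblay-Turbiner-Winternitz quantum Hamiltonians for any $k$: minimal order and complete algebra of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The Tremblay-Turbiner-Winternitz Hamiltonian, with couplings $a(a-1)$ and $b(b-1)$, is known to be superintegrable for rational $k=p/q$. We prove that it is superintegrable if and only if $k$ is rational or $a$ and $b$ are both integers, and we find the exact minimal order of the additional integral for all values of $k$, of the couplings and of the frequency. Generically this order is $2(p+q-1)$. Except when $a$ and $b$ are both integers, we also give a basis of all differential operators commuting with the Hamiltonian. Generically they are generated by three integrals with explicit relations. For integer $k$, the hidden algebra conjectured by L\'opez Vieyra and Turbiner is confirmed, while the degree $k+1$ conjectured for the polynomial algebra is shown to fail for every odd $k\ge5$.
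\end{abstract}

\section{Introduction}

The Hamiltonians of Tremblay, Turbiner and Winternitz (TTW) \cite{ttw} are
\begin{equation}
 H=-\partial_r^2-\frac1r\partial_r+\omega^2r^2+\frac{X}{r^2},\qquad
 X=-\partial_\varphi^2+k^2(\alpha\sec^2k\varphi+\beta\csc^2k\varphi),
\end{equation}
where $k>0$, $\alpha=a(a-1)$, $\beta=b(b-1)$, $r>0$ and $0<\varphi<\pi/(2k)$. The operator $X$ commutes with $H$. TTW conjectured that for integer $k$ there is a further integral, of order $2k$, and Quesne proved this for odd $k$ by means of Dunkl operators \cite{quesne}.

Kalnins, Kress and Miller then established superintegrability for all rational $k=p/q$, with $p$, $q$ coprime \cite{kkm10}. They also showed, using recurrence relations, that their integrals close into a polynomial algebra \cite{kkm11}. An integral of order $2(p+q-1)$ is known (see \cite{kkm11,tme}), but the authors of \cite{kkm11} point out that they have no proof that their generators are of lowest possible order.

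More recently, L\'opez Vieyra and Turbiner computed the algebra for $k=1,2,3,4$. They conjectured that for every integer $k$ it has degree $k+1$ and lies in a hidden algebra $g^{(k)}$ \cite{lt,tlw}. Marquette and Parr \cite{mp} have extended the ladder construction to Painlev\'e VI potentials and have shown that the order of the angular ladder operators drops at special couplings. All these works construct integrals. To our knowledge, it has not been shown that there are no others, or none of lower order.

Our purpose is to settle these converse questions. By an \emph{integral} we mean any linear differential operator with smooth coefficients in the open sector that commutes with $H$. As in \cite{kkm11}, no boundary condition is imposed, and $a$, $b$, $\omega$ may be complex. An integral is \emph{additional} if it does not commute with $X$, and $H$ is superintegrable if it has one. We prove the following.
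\begin{itemize}
\item $H$ is superintegrable if and only if $k$ is rational or $a,b\in\Z$. The least order of an additional integral is given by a closed formula for all $k$, $a$, $b$, $\omega$ (Theorem~\ref{th:order}).
\item Unless $a,b\in\Z$, the integrals form a free module over $\C[H,X]$, with a basis whose orders are explicit (Theorem~\ref{th:basis}).
\item If $k=p/q$, $\omega\ne0$ and none of $a$, $b$, $a\pm b$ is an integer, then $H$, $X$ and one integral of order $2(p+q-1)$ generate all integrals (Theorem~\ref{th:gen}).
\end{itemize}
The conjectures of \cite{lt,tlw} are treated in section~6.

Several of our tools are borrowed. The arrangement of integrals in $sl(2)$ multiplets comes from conformal mechanics \cite{hlns,hkl}. The commutator conditions of section~2 are of the kind met in the bispectral problem \cite{dg}. The series and residue conditions of section~3 follow the ideas of \cite{gasymov,cv}. The existence of integrals at integer couplings reflects the well-known Darboux dressing of the free angular operator \cite{bl,dkov,mp}.

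\section{\boldmath Conformal formalism for $H$}

The operators $K_+=r^2/2$, $K_0=r\partial_r+1$ and $K_-=\frac12H|_{\omega=0}$ commute with $X$ and satisfy
\[
 [K_0,K_\pm]=\pm2K_\pm,\qquad [K_+,K_-]=K_0,\qquad H=2(K_-+\omega^2K_+).
\]
We let this $sl(2)$ algebra act on differential operators by commutators.

Put $\theta=k\varphi$, $D=-\ii\partial_\theta$ and $T=X/k^2=D^2+W(\theta)$. For a differential operator $S$ in $\theta$, define
\[
 Q_0S=[T,S],\qquad Q_tS=[T,[T,S]]-2t^2\{T,S\}+t^4S\quad(t>0).
\]
On $\ker(T-\nu^2)$ these act as $(T-\nu^2)S$ and $(T-(\nu+t)^2)(T-(\nu-t)^2)S$. For a finite set $\Sigma=-\Sigma$ of real numbers, let $\cM(\Sigma)$ be the kernel of the product of the $Q_t$ with $t\in\Sigma$, $t\ge0$. An operator annihilating all eigenfunctions of $T$ is zero, so $S\in\cM(\Sigma)$ if and only if
\begin{equation}
 \prod_{t\in\Sigma}\bigl(T-(\nu+t)^2\bigr)S\phi=0\quad\text{whenever}\quad T\phi=\nu^2\phi. \label{eq:ad}
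\end{equation}
The space $\cM(\Sigma)$ is stable under formal transposition and under left and right multiplication by $T$. Up to terms of lower order, $Q_0$ and $Q_t$ send $f(\theta)D^\delta$ to $2(Df)D^{\delta+1}$ and $4(D^2f-t^2f)D^{\delta+2}$. Hence the leading coefficient of any $S\in\cM(\Sigma)$ is a combination of the $\ee^{\ii t\theta}$, $t\in\Sigma$.

For an integer $m\ge0$, let $\Sigma_m=\{m/k,(m-2)/k,\ldots,-m/k\}$ and $\cM_m=\cM(\Sigma_m)$. Call $m$ \emph{admissible} if $m$ is even or $\omega=0$, and in these two cases set, respectively,
\[
 \cY_m(S)=\prod_{j=1}^{m/2}\bigl[(\ad H)^2-16\omega^2j^2\bigr](r^mS),\qquad \cY_m(S)=(\ad H)^m(r^mS).
\]

\begin{lemma}\label{l:conf}
The integrals are exactly the finite sums $Y=\sum_m\cY_m(S^{(m)})$ with $m$ admissible and $S^{(m)}\in\cM_m$. The order of $Y$ is the maximum of $m+\ord S^{(m)}$ over the nonzero terms, and $[X,Y]=0$ if and only if every $S^{(m)}$ commutes with $T$.
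\end{lemma}

\begin{proof}
The operators on which $\ad H$ acts locally finitely form an $sl(2)$ module $\cal F$, which contains every integral. Since $\ad K_+$ is locally nilpotent, $\exp(\ad K_+)$ is an automorphism preserving $\cal F$. So $H'=\exp(\ad K_+)H=H+2K_0-2K_+$ also acts locally finitely on $\cal F$. As $K_+$, $H$, $H'$ span $sl(2)$, the Poincar\'e-Birkhoff-Witt theorem shows that each integral generates a finite-dimensional module. It is thus a sum of integrals lying in irreducible modules.

An operator $V$ with $[K_+,V]=0$ contains no $\partial_r$. If also $[K_0,V]=mV$, then $V=r^mS$ with $S$ an operator in $\theta$. It generates a module of dimension $m+1$ exactly when $V'=(\ad K_-)^{m+1}V$ vanishes. Now $V'$ is again a highest-weight vector, so it contains no $\partial_r$ either. If $T\phi=\nu^2\phi$ and $\lambda=k\nu$, then $K_-r^\lambda\phi=0$, whence
\[
 2^{m+1}V'r^\lambda\phi=(2K_-)^{m+1}r^{\lambda+m}S\phi=r^{\lambda-m-2}\prod_{i=0}^m\bigl(X-(\lambda+m-2i)^2\bigr)S\phi .
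\]
By (\ref{eq:ad}), $V'=0$ means $S\in\cM_m$. On the module generated by $V$, the eigenvalues of $\ad H$ are $2\omega(m-2i)$, $0\le i\le m$. Its kernel is spanned by $\cY_m(S)$ if $m$ is admissible, and is zero otherwise.

Let $S=f(\theta)D^\delta+\cdots$. Then $r^mf(k\varphi)$ is a homogeneous polynomial of degree $m$ in the Cartesian coordinates. Write $(\xi,\vartheta)$ for the polar coordinates of the momentum and $L$ for the angular momentum. Taking $m$ Poisson brackets with $\xi^2$, we find that the principal symbol of $\cY_m(S)$ is a nonzero multiple of
\begin{equation}
 \xi^mf(k\vartheta)L^\delta. \label{eq:symbol}
\end{equation}
Symbols with different $m$ and equal $m+\delta$ have different degrees in $L$ and cannot cancel. This gives the order. The last claim follows from $[X,\cY_m(S)]=\cY_m([X,S])$.
\end{proof}

If $[X,Y]=0$, every $f$ in (\ref{eq:symbol}) is constant, so the symbol of $Y$ depends only on $\xi$ and $L$. The additional integrals constructed below have nonconstant $f$, so their symbols are functionally independent of those of $H$ and $X$. Our definition of superintegrability therefore agrees with the usual one.

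\section{Angular shift operators}

Put $u=a+b-1$ and $v=a-b$. Let $\ell_0$ (respectively $\ell_1$) be the least even (respectively odd) nonnegative integer among $\pm u$, $\pm v$, or $\infty$ if there is none. Let $\mu_a=|2a-1|$ if $a\in\Z$ and $\mu_a=\infty$ otherwise, and define $\mu_b$ likewise. Using $a\to1-a$, $b\to1-b$ and $\theta\to\pi/2-\theta$, we may assume that $a$ and $b$ are positive when they are integers, and that $\mu_a\le\mu_b$.

With $w=\ee^{2\ii\theta}$, the potential $W=4\alpha w(1+w)^{-2}-4\beta w(1-w)^{-2}$ is holomorphic for $|w|<1$ and vanishes at $w=0$. The equation $T\Psi=\nu^2\Psi$ has the solution
\begin{align*}
 \Psi_\nu&=\ee^{\ii\nu\theta}(1+w)^a(1-w)^{-a-\nu}\,{}_2F_1\Bigl(\tfrac{\nu+1+u}2,\tfrac{\nu+1+v}2;\nu+1;\tfrac{-4w}{(1-w)^2}\Bigr)\\
 &=\ee^{\ii\nu\theta}\Bigl(1+\sum_{n\ge1}\gamma_n(\nu)w^n\Bigr).
\end{align*}
The $\gamma_n$ are rational in $\nu$, vanish at infinity, and depend on $a$, $b$ only through $\alpha$, $\beta$. As a function of $\nu$, $\Psi_\nu$ has at most simple poles at $\nu=-j$, $j=1,2,\ldots$, with residues $\rho_j\Psi_j$, where
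\[
 \rho_j=-\frac1{j!\,(j-1)!}\prod_{i=1}^j(u+2i-1-j)(v+2i-1-j).
\]
Thus $\rho_j\ne0$ exactly when $j$ belongs to
\[
 P=\{j\ge1:\ j\text{ odd},\ j<\ell_0\}\cup\{j\ge1:\ j\text{ even},\ j<\ell_1\}.
\]
This set is finite if and only if $a,b\in\Z$, and then $2|P|=\mu_b-1$.

For $j\in P$, the limit of $\Psi_\nu-\rho_j\Psi_{-\nu}/(\nu+j)$ at $\nu=-j$ is a solution equal to $2\ii\rho_j\theta\Psi_j$ plus a series of exponentials. A term $\theta\Psi_0$ arises similarly at $\nu=0$. In all other cases $\Psi_{\pm\nu}$ are a basis of solutions. Hence \emph{a solution of $T\phi=\sigma^2\phi$ whose $\theta$-term begins with $\theta\ee^{\ii\sigma\theta}$ exists if and only if $\sigma\in P\cup\{0\}$.}

For large $j$, the reflection formula gives $\rho_j=-\kappa_j\chi(j)/(2\pi^2)$, where
\[
 \kappa_j=\sin\pi b+(-1)^j\sin\pi a,\qquad
 \chi(\nu)=\frac{4^\nu\prod_\pm\Gamma(\frac{\nu+1\pm u}2)\Gamma(\frac{\nu+1\pm v}2)}{\Gamma(\nu)\Gamma(\nu+1)} .
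\]
The ratio $R_t(\nu)=\chi(\nu+t)/\chi(\nu)$ tends to 1 as $\nu\to+\infty$. With $(x)_n=\Gamma(x+n)/\Gamma(x)$, we have for even $t>0$
\begin{equation}
 R_t(\nu)=\frac1{(\nu)_t(\nu+1)_t}\prod_{i=1}^{t/2}\bigl[(\nu+2i-1)^2-u^2\bigr]\bigl[(\nu+2i-1)^2-v^2\bigr]. \label{eq:Reven}
\end{equation}
For odd $t>0$ and $a\in\Z$, we have $u+v=\mu_a$ and
\begin{equation}
 R_t(\nu)=\frac{4^t}{(\nu)_t(\nu+1)_t}\prod_{y=u,v}\Bigl(\frac{\nu+1-y}2\Bigr)_{(t+\mu_a)/2}\Bigl(\frac{\nu+1+y}2\Bigr)_{(t-\mu_a)/2}. \label{eq:Rodd}
\end{equation}

\begin{lemma}\label{l:shift}
Let $S\in\cM(\Sigma)$. Its coefficients are sums of terms $\ee^{\ii t\theta}$, $t\in\Sigma$, times functions holomorphic in $|w|<1$, and there are unique rational functions $c_t$ such that
\begin{equation}
 S\Psi_\nu=F_\nu\equiv\sum_{t\in\Sigma}c_t(\nu)\Psi_{\nu+t}. \label{eq:shift}
\end{equation}
The order of $S$ is $\delta=\max_t\deg c_t$, and the coefficient of $D^\delta$ is $\sum_t\ee^{\ii t\theta}\lim_{\nu\to\infty}\nu^{-\delta}c_t(\nu)$. A family of rational functions $c_t$ arises in this way if and only if $F_\nu$ is regular in $\nu$ except for at most simple poles at $\nu=-j$, $j\in P$, with residues $\rho_jF_j$.
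\end{lemma}

\begin{proof}
There is a formal pseudo-differential operator $\Omega=\sum_{n\ge0}\Omega_nD^{-n}$ with $\Omega_0=1$ and $T\Omega=\Omega D^2$. Indeed, the recursion $2D\Omega_{n+1}=-T\Omega_n$ is solved by functions holomorphic in $|w|<1$ and vanishing at $w=0$, and these continue analytically to $0<\theta<\pi/2$. Term by term in $w$, $\Omega\ee^{\ii\nu\theta}$ is the expansion of $\Psi_\nu$ in powers of $1/\nu$.

The operator $\Omega^{-1}S\Omega$ is annihilated by the product of the $Q_t$ built from $D^2$ instead of $T$. Its leading term is therefore a combination of the $\ee^{\ii t\theta}D^\delta$. These are annihilated too, so we may subtract them and repeat. This gives
\begin{equation}
 S=\Omega\sum_{t\in\Sigma}\ee^{\ii t\theta}c_t(D)\,\Omega^{-1} \label{eq:dress}
\end{equation}
with formal Laurent series $c_t$ in $D^{-1}$. The claims on the coefficients and the order follow, and so does (\ref{eq:shift}) as an identity of series in $1/\nu$. Comparing exponentials in increasing order of their exponents expresses each $c_t$ through polynomials and the functions $\gamma_n(\nu)$, $\gamma_n(\nu+t')$. So $c_t$ is rational and (\ref{eq:shift}) holds exactly. The residue condition is inherited from $\Psi_\nu$.

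Conversely, given $F_\nu$, solve $F_{\pm\nu}=A_0\Psi_{\pm\nu}+A_1\partial_\theta\Psi_{\pm\nu}$ by Cramer's rule. The Wronskian is $-2\ii\nu$ and the numerators are odd in $\nu$, so $A_0$ and $A_1$ are even and regular at $\nu=0$. They are regular at $\nu=-j$ as well, as one sees on replacing $\Psi_\nu$ and $F_\nu$ by $\Psi_\nu-\rho_j\Psi_{-\nu}/(\nu+j)$ and $F_\nu-\rho_jF_{-\nu}/(\nu+j)$. Their coefficients as series of exponentials are thus rational functions without poles, of uniformly bounded degree. Hence $A_0$ and $A_1$ are polynomials in $\nu^2$. Replacing $\nu^2$ by $T$, placed on the right, in $A_0+A_1\partial_\theta$ gives $S$, which satisfies (\ref{eq:ad}).
\end{proof}

We call the $t$ with $c_t\ne0$ the \emph{shifts} of $S$. Passing from $S$ to $TS$ or $ST$ multiplies $c_t$ by $(\nu+t)^2$ or $\nu^2$. In particular, $[T,S]\ne0$ if and only if $S$ has a nonzero shift.

\begin{lemma}\label{l:allowed}
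If $a$ and $b$ are not both integers, every shift $t$ is an integer, and it is even unless $a\in\Z$. Moreover
\begin{equation}
 c_t(\nu)=R_t(\nu)\,c_{-t}(-\nu)\quad\text{for all }t. \label{eq:bal}
\end{equation}
\end{lemma}

\begin{proof}
For all large integers $j$, the residue of (\ref{eq:shift}) at $\nu=-j$ gives
\[
 \rho_j\,c_t(j)=\rho_{j+t}\,c_{-t}(-j),
\]
where $\rho_{j+t}=0$ for $t\notin\Z$. Since $P$ is infinite, $c_t=0$ for $t\notin\Z$, and (\ref{eq:bal}) holds for even $t$. If $t$ is an odd shift, then $\kappa_0\kappa_1\neq0$, and the rational function $c_t(j)/c_{-t}(-j)$ tends to $\kappa_1/\kappa_0$ along even $j$ and to $\kappa_0/\kappa_1$ along odd $j$. So $\sin\pi a\sin\pi b=0$, which by our convention means $a\in\Z$. Then $\kappa_j$ is constant and (\ref{eq:bal}) follows.
\end{proof}

The next lemma is the source of all our lower bounds.

\begin{lemma}\label{l:zeros}
Let $S\in\cM_m$ and $s=m/k>0$. Then $c_{-s}$ is a polynomial. It vanishes at $j$ and at $s-j$ for every $j\in P$ such that $j-s\notin P$ and $kj\notin\{1,\ldots,m\}$. If $s$ is odd and $s<\mu_a<\mu_b=\infty$, it is also divisible by a fixed polynomial of degree $\mu_a-s$ with no integer root.
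\end{lemma}

\begin{proof}
The part of $S$ with lowest exponent is $\ee^{-\ii s\theta}c_{-s}(D)$, so $c_{-s}$ is a polynomial. Let $\Pi(x)$ be the product of the $x-(j+t)^2$ over $t\in\Sigma_m$, $t\ne-s$. The condition on $kj$ says that $s-2j\notin\Sigma_m$. Hence $j\ne s$ and $\Pi((j-s)^2)\ne0$. By (\ref{eq:ad}), $\Pi(T)S$ maps $\ker(T-j^2)$ into $\ker(T-(j-s)^2)$. It sends the solution containing $\theta\Psi_j$ to one whose $\theta$-term is
\[
 \theta\,\Pi(T)S\Psi_j=\Pi\bigl((j-s)^2\bigr)c_{-s}(j)\,\theta\ee^{\ii(j-s)\theta}+\cdots.
\]
Since $j-s\notin P\cup\{0\}$, we must have $c_{-s}(j)=0$. Transposition replaces $c_{-s}(\nu)$ by $c_{-s}(s-\nu)$, which gives the zero at $s-j$.

In the last case all shifts are integers, so the recursive computation of the $c_t$ shows that $c_s$ has poles only at integers. The factors of negative index in (\ref{eq:Rodd}) have $\mu_a-s$ poles, counted with multiplicity, at nonintegers. None is cancelled by a zero of the other factors, because none of $2u$, $2v$, $u+v$ is an even integer. By (\ref{eq:bal}), $c_{-s}(-\nu)$ must cancel them.
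\end{proof}

\section{\boldmath Superintegrability of $H$ and minimal order for any $k$}

For real $s>0$ define
\begin{equation}
 d(s)=\begin{cases}\min(s/2,\ell_0)+\min(s/2,\ell_1)&\text{if $s$ is an even integer},\\
 \text{the median of $s$, $\mu_a$, $\mu_b$}&\text{if $s$ is an odd integer},\\
 \max(\mu_a,\mu_b)&\text{otherwise}.\end{cases}
\end{equation}
Put $N(m)=m+d(m/k)-2$ if $m$ and $d(m/k)$ are both even, and $N(m)=m+d(m/k)-1$ otherwise.

\begin{theorem}\label{th:order}
$H$ is superintegrable if and only if $k$ is rational or $a,b\in\Z$. The least order $N$ of an additional integral is the minimum of $N(m)$ over
\[
 m\in\{1,2,p,2p\}\quad\text{if }k=p/q,\qquad m\in\{1,2\}\quad\text{if $k$ is irrational},
\]
where odd values of $m$ are discarded when $\omega\ne0$.
\end{theorem}

For instance, if $k=p/q$ and none of $a$, $b$, $a\pm b$ is an integer, then $N=2(p+q-1)$, except that $N=p+q-1$ when $\omega=0$ and $q$ is even. If $k$ is irrational, $\omega\ne0$ and $a$, $b$ are positive integers, then $N=2\max(a,b)$.

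To prove the theorem we first count the zeros in Lemma~\ref{l:zeros}. Let $Z(s)$ be the set of all $j$ and $s-j$ with $j\in P$, $j\ne s$ and $j-s\notin P$. Suppose that $d(s)<\infty$.
\begin{itemize}
\item If $s$ is even, $Z(s)=\{0<j<s:\ j\in P\text{ or }s-j\in P\}$. It has $\min(s/2,\ell_0)$ odd elements and $\min(s/2,\ell_1)-1$ even ones.
\item If $s$ is odd and $b\notin\Z$, then $P$ contains all positive integers and $|Z(s)|=s-1$. Lemma~\ref{l:zeros} supplies $\max(0,\mu_a-s)$ further zeros.
\item If $s$ is odd and $a,b\in\Z$, then $\{\ell_0,\ell_1\}=\{b-a,a+b-1\}$. The pairs $\{j,s-j\}$ in $(0,s)$ missing from $Z(s)$ are those with $j\equiv a+b\pmod2$ and $a+b\le j\le s-1-b+a$. The elements $j>s$ of $Z(s)$ are those of the same parity with $s+1+b-a\le j\le a+b-2$. Hence $|Z(s)|=\min(s,\mu_b)-1+\max(0,\mu_a-s)$.
\item If $s\notin\Z$, then $|Z(s)|=2|P|=\mu_b-1$.
\end{itemize}
The total is $d(s)-1$ in every case. When $s=m/k$ is an integer, we have $m=pn$ and $s=qn$, and the condition on $kj$ removes only $q,2q,\ldots,(n-1)q$. For all $S\in\cM_m$, $c_{-s}$ is then divisible by a fixed monic polynomial $z_m$ of degree
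\begin{equation}
 e_m=d(s)-1-\bigl|Z(s)\cap\{q,2q,\ldots,(n-1)q\}\bigr|\ \ge\ d(s)-n. \label{eq:em}
\end{equation}
For even $n$, $e_m$ is even, since the roots of $z_m$ are symmetric about $s/2$ and exclude it.

Next we construct operators attaining these bounds. The division step in part (iii) below is the order reduction of \cite{mp}, in the present notation.

\begin{lemma}\label{l:exist}
Let $m>0$ and $s=m/k$. Then $\cM_m$ contains an operator $S_m$ with $c_{-s}\ne0$ and
\begin{enumerate}
\item[(i)] of order $\mu_b-1$, if $a,b\in\Z$;
\item[(ii)] of order at most $\max(s,\mu_a)-n$, if $s=qn$ is odd and $a\in\Z$;
\item[(iii)] of order $e_m$, with $c_{-s}=z_m$, if $s=qn$ is even.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Take $c_{-s}=\prod_{j\in P}(\nu-j)(\nu-s+j)$ and all other $c_t$ equal to zero. Then $F_\nu$ is entire and vanishes on $P$, so Lemma~\ref{l:shift} applies.

(ii) Display the dependence of $\Psi_\nu$ on $a$ by a superscript. The contiguous relation expressing ${}_2F_1(x,y;c-1)-{}_2F_1(x,y;c)$ through ${}_2F_1(x+1,y+1;c+1)$ gives
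\[
 2\cos\theta\,\Psi^a_\nu=\Psi^{a+1}_{\nu-1}+\frac{(\nu+1+u)(\nu+1+v)}{\nu(\nu+1)}\Psi^{a+1}_{\nu+1}.
\]
We also have $\Psi^a_\nu=\Psi^{1-a}_\nu$. So two steps lead from $a$ back to $a$, and for $a\in\Z$ so do $\mu_a=2a-1$ steps. Consequently
\begin{equation}
 \cos^M\theta\in\cM(\{M,M-2,\ldots,-M\}) \label{eq:cos}
\end{equation}
for all even $M\geq0$ and all odd $M\ge\mu_a$. Every element of this set is a shift, by the formula for the leading coefficient in Lemma~\ref{l:shift}.

Take $M=\max(s,\mu_a)$ and apply to $\cos^M\theta$ all $Q_t$ with $t\le M$ odd and $t\notin\{q,3q,\ldots,nq\}$. Each of these $(M-n)/2$ operations removes the shifts $\pm t$, keeps the others, and raises the order by at most 2.

(iii) Call $S$ \emph{balanced} if its shifts are even and (\ref{eq:bal}) holds. The operator $\cos^s\theta$ is balanced, by Lemma~\ref{l:allowed} and continuity in $a$, $b$. The property is preserved by multiplication by $T$ on either side. As $\nu^2$ and $(\nu-s)^2$ generate $\C[\nu]$, the polynomials $c_{-s}$ of the balanced elements of $\cM_m$ form an ideal $\cal I$.

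For $\cos^s\theta$, $c_{-s}$ is a nonzero constant, and $Q_t$ multiplies it by a linear factor for each distinct root $(s\pm t)/2$. Removing the shifts outside $\Sigma_m$ shows that $\cal I$ contains the product of the $\nu-j$ with $0<j<s$ and $q\nmid j$.

Now let $0<j_0<s$ with $j_0\notin Z(s)$. Removing all shifts but $\pm s$, and then combining the result with its commutator with $T$, we get a balanced $S$ with shifts $\pm s$ and
\[
 c_{-s}=(\nu+j_0)\prod_{0<j<s}(\nu-j).
\]
Since $j_0,s-j_0\notin P$, the one of $\ell_0$, $\ell_1$ whose parity is opposite to that of $j_0$ is smaller than both $j_0$ and $s-j_0$. The numerator of $R_s$ in (\ref{eq:Reven}) therefore has a double zero at $-j_0$, and $R_s$ is regular at $\pm j_0$. So $c_{-s}$ and $c_s$ both vanish at $\pm j_0$. Moreover $\Psi_\nu$ is regular at $\pm j_0$ and $\pm j_0\pm s$. Thus $S$ annihilates $\ker(T-j_0^2)$ and is divisible on the right by $T-j_0^2$. The quotient shows that $\cal I$ contains the product of the $\nu-j$ with $0<j<s$ and $j\ne j_0$. Taking the greatest common divisor of these elements gives $z_m\in{\cal I}$.

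It remains to control the order, which we do by induction on $m$. We have $e_{m-2p}\le e_m$ for $m>2p$: the map fixing $j\in P$ and sending any other $j$ to $j+2q$ injects the roots of $z_{m-2p}$ into those of $z_m$. Let $S\in\cM_m$ be balanced, with $c_{-s}=z_m$ and order $\delta>e_m$. Its shifts lie in $\{s,s-2q,\ldots,-s\}$. Let $t<s$ be the largest with $\deg c_{-t}=\deg c_t=\delta$. If $t>0$, subtracting a multiple of an operator $S_{kt}T^i$ or $[T,S_{kt}]T^i$ of order $\delta$ lowers both degrees. If $t=0$, then $c_0$ is even and we subtract a multiple of $T^{\delta/2}$. Repeating this, we reach the order $e_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:order}]
Let $m$ be one of the listed values, with $s=m/k$ and $d(s)<\infty$. If $s\notin\Z$, use part (i) of Lemma~\ref{l:exist}. If $s$ is odd, then $m=p$ and $d(s)=\min(\max(s,\mu_a),\mu_b)$, so use (i) or (ii). If $s$ is even, use (iii): either $m=p$ is odd and $e_m=d(s)-1$, or $m=2p$ and $e_m$ is the even one of $d(s)-1$, $d(s)-2$. In each case $\cY_m(S_m)$ is an additional integral of order at most $N(m)$.

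Conversely, let $Y$ be an additional integral. By Lemma~\ref{l:conf}, one of its components $S^{(m')}$ has a nonzero shift. Let $s=m/k$ be the largest absolute value of a shift of that component. Then $m\le m'$ has the parity of $m'$, so it is admissible, and the component lies in $\cM_m$. Lemma~\ref{l:allowed} shows that $d(s)<\infty$.

We may assume $c_{-s}\ne0$. If $a$, $b$ are not both integers, this follows from (\ref{eq:bal}). Otherwise $W$ is real and complex conjugation reverses the shifts in (\ref{eq:dress}), because $\Omega^{-1}\overline\Omega$ commutes with $D^2$ and so has constant coefficients. Thus
\[
 \ord Y\ge m+\deg c_{-s}.
\]

Suppose that $s$ is an integer, so $m=pn$. By (\ref{eq:em}), $\ord Y\ge m+e_m\ge(p-1)n+d(qn)$, and the last expression is nondecreasing on each parity class of $n$. For odd $n$, $p$ is admissible and $\ord Y\ge p-1+d(q)\ge N(p)$. For even $n$, $m+e_m$ is an even number not less than $2p-2+d(2q)$, so $\ord Y\ge N(2p)$.

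Suppose that $s\notin\Z$, so $a,b\in\Z$. The condition on $kj$ excludes $h$ elements of $P$, where $h=0$ if $k$ is irrational and $h\le\lfloor m/p\rfloor<m/2$ otherwise. Hence $\ord Y\ge m-2h+\mu_b-1\ge m_0+\mu_b-1$, where $m_0\in\{1,2\}$ has the parity of $m$. Since $d\le\mu_b$ everywhere, this is at least $N(m_0)$.

Finally, the minimum is finite exactly when $k$ is rational or $a,b\in\Z$.
\end{proof}

\section{\boldmath Algebra of integrals of $H$}

\begin{theorem}\label{th:basis}
Suppose that $a$ and $b$ are not both integers. The integrals commuting with $X$ are the polynomials in $H$ and $X$, and for irrational $k$ there are no others. For $k=p/q$, let $m$ run over the positive admissible multiples of $p$ with $d(m/k)<\infty$, and put $Y_m=\cY_m(S_m)$. Then $Y_m$ has order $m+e_m$, and
\[
 1,\qquad Y_m,\qquad [X,Y_m]
\]
are a basis of the integrals as a right $\C[H,X]$-module. The number of independent integrals of order $\delta$, modulo those of lower order, is the coefficient of $\zeta^\delta$ in
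\begin{equation}
 \frac{1+(1+\zeta)\sum_m\zeta^{m+e_m}}{(1-\zeta^2)^2}. \label{eq:hilb}
\end{equation}
\end{theorem}

\begin{proof}
For odd $s$ we have $e_m=\max(s,\mu_a)-n$. So in both cases (ii) and (iii) of Lemma~\ref{l:exist}, $S_m$ has order $e_m$ and its $c_{-s}$ is a nonzero multiple of $z_m$. That of $[T,S_m]$ is a nonzero multiple of $(2\nu-s)z_m$.

Let $S\in\cM_m$ with $m>0$. Since $z_m$ divides $c_{-s}$, we can cancel $c_{-s}$ by subtracting multiples of $S_mT^i$ and $[T,S_m]T^i$ of order at most $\ord S$. By (\ref{eq:bal}) this cancels $c_s$ too, and the remainder lies in $\cM_{m-2}$, where $\cM_{-1}=0$. If $d(m/k)=\infty$, then already $\cM_m=\cM_{m-2}$. For $S\in\cM_0$, $c_0$ is an even polynomial, so $\cM_0=\C[T]$.

By (\ref{eq:symbol}), the principal symbol of any integral is therefore a combination of the symbols of $H^iX^j$, $Y_mH^iX^j$ and $[X,Y_m]H^iX^j$. Only the first kind occurs if the integral commutes with $X$ or if $k$ is irrational. Induction on the order shows that these operators span.

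Their symbols are linearly independent. Indeed, in a linear relation take the largest $m$ that occurs and look at the coefficient of $\ee^{-\ii m\vartheta}$. Only $Y_m$ and $[X,Y_m]$ contribute, and they do so with opposite parities in $L$. This proves freeness and (\ref{eq:hilb}).
\end{proof}

To state the relations, let
\[
 f(x)=\prod_{i=1}^p\bigl[H+2\omega(x+2i-1-p)\bigr]\prod_{i=1}^q\prod_{y=u,v}\bigl[x+k(2i-1-q+y)\bigr],
\]
and put $f_0=f(0)$, $\Phi(x)=f(x)f(-x)$ and $\phi(x)=(\Phi(x)-f_0^2)/x^2$. The expressions
\begin{align*}
 G&=\frac{8p}\lambda\bigl[\phi(\lambda+p)-\phi(\lambda-p)\bigr],\\
 G'&=\frac{32p^2}\lambda\bigl[(\lambda+p)\phi(\lambda+p)+(\lambda-p)\phi(\lambda-p)\bigr]
\end{align*}
are even polynomials in $\lambda$, and we regard them as polynomials in $H$ and $X=\lambda^2$. Relations of the following form go back to \cite{kkm11}. What is new is that they present the algebra of \emph{all} integrals.

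\begin{theorem}\label{th:gen}
Let $k=p/q$, $\omega\ne0$ and $a,b\notin\Z$. Assume that $q=1$ or that neither of $a\pm b$ is an integer. There is an integral $Y$ of order $N=2(p+q-1)$ such that, with $C=[X,Y]$, the monomials $H^iX^jY^nC^\epsilon$, $\epsilon\in\{0,1\}$, are a basis of all integrals. The element $H$ is central, and the remaining defining relations are
\begin{align}
 [X,C]&=8p^2\{X,Y\}-16p^4Y-32p^2f_0,\label{eq:r1}\\
 [Y,C]&=-8p^2Y^2+G,\label{eq:r2}\\
 C^2&=16p^2\,Y(X-p^2)Y-64p^2f_0Y-G'.\label{eq:r3}
\end{align}
\end{theorem}

\begin{proof}
Here $m=2pn$ and $e_m=2n(q-1)$, so (\ref{eq:hilb}) equals $(1+\zeta^{N+1})/[(1-\zeta^2)^2(1-\zeta^N)]$. Let $Y$ be any nonzero multiple of $Y_{2p}$ plus a polynomial in $H$, $X$ of order at most $N$. The stated monomials have independent symbols, by the argument just used, and they have the same generating function. They are therefore a basis.

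Put $x_\pm=(\lambda+1)/2\pm E/(4\omega)$ and $\cR_{E,\lambda}=r^\lambda\ee^{-\omega r^2/2}{}_1F_1(x_-;\lambda+1;\omega r^2)$. The functions $\psi_\lambda=\cR_{E,\lambda}\Psi_{\lambda/k}$ satisfy $H\psi_\lambda=E\psi_\lambda$ and $X\psi_\lambda=\lambda^2\psi_\lambda$. A differential operator annihilating them for all generic $E$, $\lambda$ is zero. The contiguous relations for ${}_1F_1$ read
\[
 r\cR_{E,\lambda}=\frac\lambda\omega\bigl(\cR_{E-2\omega,\lambda-1}-\cR_{E+2\omega,\lambda-1}\bigr)
 =\frac{x_+\cR_{E+2\omega,\lambda+1}+x_-\cR_{E-2\omega,\lambda+1}}{\lambda+1}.
\]
Up to a constant, $Y_{2p}\psi_\lambda$ is the component of energy $E$ in $r^{2p}S_{2p}\psi_\lambda$. It is thus a combination of $\psi_{\lambda-2p}$, $\psi_\lambda$ and $\psi_{\lambda+2p}$. Up to nonzero constants, the first and last coefficients are
\[
 (\lambda-2p+1)_{2p}\,z_{2p}(\nu),\qquad \frac{(x_+)_p(x_-)_p}{(\lambda+1)_{2p}}\,R_{2q}(\nu)z_{2p}(-\nu),
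\]
where $\nu=\lambda/k$ and $z_{2p}$ is the product of the $\nu-j$ with $0<j<2q$, $j\ne q$. Using (\ref{eq:Reven}) and rescaling $Y$ and the $\psi_\lambda$, we get
\[
 Y\psi_\lambda=\psi_{\lambda-2p}+B\psi_\lambda+U\psi_{\lambda+2p},\qquad U=\frac{\Phi(\lambda+p)}{\lambda(\lambda+p)^2(\lambda+2p)},
\]
with $H$ replaced by $E$ in $\Phi$. Hence $C\psi_\lambda=-4p(\lambda-p)\psi_{\lambda-2p}+4p(\lambda+p)U\psi_{\lambda+2p}$.

The integral $[X,C]-8p^2\{X,Y\}+16p^4Y$ multiplies $\psi_\lambda$ by $-16p^2(\lambda^2-p^2)B$. By Theorem~\ref{th:basis} it is a polynomial in $H$, $X$, of order at most $N+2$. Subtracting from $Y$ a polynomial of order at most $N$, we may thus assume $B=B_0(E)/(\lambda^2-p^2)$. Then $[Y,C]+8p^2Y^2$ multiplies $\psi_\lambda$ by
\[
 \frac{8p}\lambda\Bigl[\frac{\Phi(\lambda+p)}{(\lambda+p)^2}-\frac{\Phi(\lambda-p)}{(\lambda-p)^2}\Bigr]+8p^2B^2
 =G+\frac{8p^2(B_0^2-4f_0^2)}{(\lambda^2-p^2)^2}.
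\]
This must be a polynomial too, so $B_0=2f_0$ for a suitable sign of $Y$. This proves (\ref{eq:r1}) and (\ref{eq:r2}), and applying both sides of (\ref{eq:r3}) to $\psi_\lambda$ proves (\ref{eq:r3}).

Finally, weight each generator by its order. The commutation relations reorder any word modulo terms of lower weight, and (\ref{eq:r3}) eliminates $C^2$ without raising the weight. Every word is thus reduced to the basis, so there are no further relations.
\end{proof}

\section{\boldmath The integer $k$ case}

Let $k$ be an integer and $\omega\ne0$. By (\ref{eq:cos}) and Lemma~\ref{l:conf}, the integral conjectured by TTW can be taken, for all couplings, to be
\begin{equation}
 \prod_{j=1}^k\bigl[(\ad H)^2-16\omega^2j^2\bigr]\bigl(r^{2k}\cos2k\varphi\bigr). \label{eq:Y2k}
\end{equation}
Theorem~\ref{th:order} gives $N=\min(2k,\mu_b+1)$ for odd $k$ and $N=\min(2k,\mu_b+1,k+\mu_a-1)$ for even $k$. For the Calogero-Marchioro-Wolfes model, $k=3$, the sixth order is therefore minimal unless $\alpha,\beta\in\{0,2\}$. More generally, the order $2k$ of \cite{quesne} is minimal for odd $k$ unless $a$ and $b$ are both integers with $\max(a,b)<k$.

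We turn to the conjectures of \cite{lt,tlw}. Put $x_1=r^2$ and $x_2=r^{2k}\sin^2k\varphi$, with weights 1 and $k$. After the gauge rotation by the ground state, $H$ and $X$ have polynomial coefficients in $x_1$, $x_2$, and $H$ is a constant plus $4\omega(x_1\partial_1+kx_2\partial_2)$ plus terms of weight $-1$ \cite{ttw,lt}. Since $r^{2k}\cos2k\varphi=x_1^k-2x_2$, the integral (\ref{eq:Y2k}) has polynomial coefficients too. Commutation with $H$ forces the top-weight part of such an integral to have weight 0. Up to terms of lower order and the same weight, every monomial of weight $\le0$ is a product of the operators
\[
 \partial_1,\quad x_1\partial_1,\quad x_2\partial_2,\quad x_1^i\partial_2\ \ (0\le i\le k),\quad x_2\partial_1^k,
\]
all of which belong to $g^{(k)}$. So $H$, $X$ and (\ref{eq:Y2k}) lie in $g^{(k)}$ for every $k$, as conjectured.

The second conjecture states that, for a suitable additional integral $I$ of order $2k$ and $I_{12}=[X,I]$, the commutators $[X,I_{12}]$ and $[I,I_{12}]$ have degree $k+1$ in the ordered monomials $H^iX^jI^nI_{12}^\epsilon$, $\epsilon\le1$.

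\begin{theorem}
Let $k\ge3$ be odd, $\omega\ne0$ and $a,b\notin\Z$. For every choice of $I$, the degree of $[I,I_{12}]$ is at least $(3k-1)/2$. The conjecture is therefore false for all odd $k\ge5$.
\end{theorem}

\begin{proof}
By Theorem~\ref{th:gen}, after rescaling, $I=Y+g(H,X)$ with $\deg g\le k$. Then $I_{12}=C$, and the ordered monomials are again a basis. From $YX=XY-C$ and (\ref{eq:r1}),
\[
 [g,C]+8k^2\{g,Y\}=g_1Y+g_2C+f_0g_3,
\]
where the polynomials $g_1$, $g_2$, $g_3$ in $H$, $X$ depend $\C[H]$-linearly on $g$. For $g=X^n$, they do not involve $H$, $g_1$ has leading term $16k^2(n+1)X^n$, and $g_3$ has degree less than $n$. By (\ref{eq:r2}),
\[
 [I,C]=-8k^2I^2+g_1I+g_2C+g_0,\qquad g_0=G+8k^2g^2-g_1g+f_0g_3 .
\]
Now give $H$ and $X$ the weights 1 and 2. Then $f_0$ has weight at most $k$, and $G$ has weight $2k$ with top part $32k^2\partial_X[X(H^2-4\omega^2X)^k]$.

Assume $\deg g_0<(3k-1)/2$ and write $g=\sum_{i=0}^k\eta_i(X)H^{k-i}$, where $\eta_0$ is a constant. The vanishing of the coefficient of $H^{2k}$ in $g_0$ gives $\eta_0^2=4$. Suppose that $n=\deg\eta_i>i/2$ for some $i$, and take the least such $i$. The coefficient of $H^{2k-i}X^n$ in $g_0$ is then $-16k^2(n+1)\eta_0$ times the leading coefficient of $\eta_i$. This is impossible, because $2k-i+n>3k/2$.

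So $g$ has weight $k$. If $\bar g$ is its top part, the part of weight $2k$ in $g_0$ is
\[
 8k^2\,\partial_X\bigl[X\bigl(4(H^2-4\omega^2X)^k-\bar g^2\bigr)\bigr].
\]
By assumption it contains no $H^{2k-2n}X^n$ with $n\le(k+1)/2$. Hence $\bar g$ agrees with the Taylor series in $X$ of $\pm2(H^2-4\omega^2X)^{k/2}$ up to and including $X^{(k+1)/2}$. The coefficient of that power is nonzero, whereas $\bar g$ has degree at most $(k-1)/2$ in $X$, a contradiction.
\end{proof}

For $k=3$ the bound equals $k+1$. Taking $\bar g=\pm2(H^3-6\omega^2HX)$ and replacing $I$ by $I/4$ gives the term $648\,\omega^4H^2X^2$, in agreement with the computer calculation of \cite{lt}.

\section{Conclusion}

We have found for which parameters the TTW Hamiltonian is superintegrable and, in every case, the least order of an additional integral. Outside the doubly integer couplings we have also found all its integrals. The argument reduces the problem to angular operators by conformal symmetry, and then bounds their order by counting the zeros that logarithmic solutions force on one polynomial.

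For $a,b\in\Z$, Lemmas~\ref{l:conf} and~\ref{l:shift} still describe all integrals by finitely many linear conditions for each $m$, but we have not given a closed basis. The integrals that then exist for irrational $k$ are formal ones: they move $\nu$ off the bound-state values $a+b+2n$ and cause no degeneracy. We have also left open the least degree of the polynomial algebra for even $k$. Since Lemma~\ref{l:conf} does not use the form of the angular potential, it applies equally to the Painlev\'e VI oscillators of \cite{mp}.

\end{document}
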